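\documentclass{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{palatino}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of well-posedness\\ for the infinite-times renewal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The infinite-times renewal equation describes a sequence of events, such as a spike train, whose rate depends on the ages of all past events. Dou, Perthame, Qi, Salort and Zhou proved that it is well posed by passing to the limit in equations with finitely many ages.

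We give a direct proof under the same assumptions. After a constant multiple of the unknown is added to both sides, one explicit test function shows that the solution is a Poisson average of products of Markov operators, whether the number of ages is finite or not. Existence, uniqueness, the truncation error, $L^1$ regularity and the pointwise bounds are read from this formula. It also yields their two long time convergence theorems, one of them under a weaker assumption.
\end{abstract}

\section{Introduction}

When the firing rate of a neuron depends on the times $0\leq s_1\leq\dots\leq s_N$ elapsed since its last $N$ discharges, the law of these times solves the $N$-times renewal equation
\begin{equation}\label{eq:N}
\begin{cases}
\p_t n_N+\sum_{i=1}^N\p_{s_i}n_N+p_N\,n_N=0,\\[4pt]
n_N(t,0,s_2,\dots,s_N)=\int_0^\infty (p_Nn_N)(t,s_2,\dots,s_N,v)\,dv.
\end{cases}
\end{equation}
We refer to \cite{PPS} for $N=1$, to \cite{TPS} for $N=2$, and to the survey \cite{CR}. A renewal sends $s$ to $\tau s=(0,s_1,s_2,\dots)$. If $\tau_\#$ denotes the image of a measure by $\tau$, the boundary condition becomes a source term,
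\begin{equation}\label{eq:main}
\p_t n_N+\sum_{i=1}^N\p_{s_i}n_N=\tau_\#(p_Nn_N)-p_Nn_N .
\end{equation}
The weak form of \eqref{eq:main} keeps a meaning for $N=\infty$. This is the infinite-times renewal equation of Dou, Perthame, Qi, Salort and Zhou \cite{DPQSZ}. Their main result is that it is well posed and is the strong limit of \eqref{eq:N}, for densities \cite[Theorem 4.1]{DPQSZ} and for measures \cite[Theorem 6.5]{DPQSZ}. Our purpose is to give a simpler proof of these two statements in full.

\textbf{Earlier proofs.} The only proof we know for $N=\infty$ is that of \cite{DPQSZ}. It starts from the well-posedness of \eqref{eq:N}, for which it refers to the case $N=2$ in \cite{TPS} (characteristics, a contraction argument, then mass conservation and positivity). A differential inequality for the absolute value of a difference of solutions and for its boundary trace gives the Cauchy property. One then passes to the limit in a hierarchy of marginals, and a second such inequality gives uniqueness. The pointwise bound uses a comparison principle for subsolutions, and measures are treated by transposing the argument to total variation. Measure solutions can also be handled through the dual renewal equation when the rate is regular enough, see \cite{Gabriel,FP} for $N=1$.

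\textbf{Content of the paper.} Let $a$ be an upper bound for the rate, and add $a\,n_N$ to both sides of \eqref{eq:main}. The left-hand side still has constant coefficients, and the right-hand side becomes $aJn_N$, where $J$ preserves both positivity and mass. Testing against the free transport then gives the solution as an explicit average of probability measures (Proposition~\ref{prop:formula}). Neither the dimension nor the regularity of the rate plays a role. The other assertions of the main theorem (Theorem~\ref{th:main}) reduce to one-line properties of $J$. In particular we need no prior theory for finite $N$, no traces, no equation for $|n|$, no comparison principle and no dual problem. The proof is complete at the end of Section~\ref{sec:main}. Besides elementary integration theory it uses only the Kolmogorov extension theorem, which serves, as in \cite{DPQSZ}, to identify the two notions of solution.

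As a complement, we deduce from the same formula the long time results \cite[Theorems 5.1, 7.1 and 7.3]{DPQSZ}. In the first of them, summability of the tails of the rate replaces their exponential decay.

\textbf{Relation to jump processes.} The tools are classical; our contribution is to show that they suffice here. The formula is a Dyson--Phillips series \cite{Phillips}, and the addition of $a\,n_N$ is Jensen's uniformization \cite{Jensen}. Its probabilistic counterpart is the thinning of a Poisson process \cite{Ogata}. Thinning is used in \cite{BM} to construct processes with infinite memory, and in \cite{CCDR} to derive elapsed time equations, including those of Wold processes of finite order. A Duhamel formula based on free transport appears in \cite{TPS}, where it gives mass conservation. In Section~\ref{sec:long}, the coupling is that of \cite{FP,DPQSZ} and the cost \eqref{eq:V} is that of \cite{DPQSZ}. The idea of following the number of coordinates on which two histories agree comes from chains with complete connections, see \cite{BFG}.

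\textbf{Outline of the paper.} Section~\ref{sec:not} contains the definitions. We establish the formula in Section~\ref{sec:formula} and the main theorem in Section~\ref{sec:main}. Section~\ref{sec:long} treats the long time behaviour.

\section{Notations}\label{sec:not}

\paragraph{General notations.}
For $1\leq N\leq\infty$, let $\Cc_N$ be the set of nonnegative nondecreasing sequences of length $N$, with the product topology, and $\Pp(\Cc_N)$ the set of its Borel probability measures. The letter $K$ always denotes a \emph{finite} integer. We write $[s]_K=(s_1,\dots,s_K)$ and $s+t=(s_i+t)_i$. For finite $N$, the shift $\tau$ drops the last coordinate, so that $[\tau s]_K=\tau[s]_K$. For $K\leq N$, a function on $\Cc_K$ is also regarded as a function on $\Cc_N$.

For a finite measure $\mu$, we denote by $\mu^{(K)}$ its image by $s\mapsto[s]_K$, by $\la\mu,f\ra$ the integral of $f$, and by $\|\mu\|$ its total variation norm, which is the $L^1$ norm for a density. Taking an image does not increase this norm. Integrals of families of measures are defined set by set. All our families are measurable: they are either weakly continuous (use the monotone class theorem) or obtained by composing Borel kernels.

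\paragraph{Assumptions and weak solutions.}
As in \cite{DPQSZ}, where the constant $a>0$ is called $a_+$, we assume
\begin{equation}\label{as:rate}
p_N(s)=\sum_{i=1}^N\varphi_i([s]_i),\qquad \varphi_i\geq0\ \text{ Borel},\qquad \sum_{i=1}^\infty\sup\varphi_i\leq a<\infty .
\end{equation}
(In the $L^1$ setting, choose representatives with $\sup\varphi_i=\|\varphi_i\|_{L^\infty}$.) With $p_0=0$, we have
\begin{equation}\label{eq:eps}
0\leq p_N-p_K\leq\eps_{K,N}:=\sum_{i=K+1}^N\sup\varphi_i,\qquad\quad \eps_K:=\eps_{K,\infty}\xrightarrow[K\to\infty]{}0 .
\end{equation}
We set $D=\p_t+\sum_i\p_{s_i}$ and recall the two notions of solution of \cite{DPQSZ}.

\begin{definition}[Weak solution, $1\leq N\leq\infty$]\label{def:weak}
A family $n(t)\in\Pp(\Cc_N)$, $t\geq0$, is a weak solution of \eqref{eq:main} if, for all $K\leq N$, the marginal $n^{(K)}$ is weakly continuous in time and, for all $T>0$ and $\psi\in C^1_b([0,T]\times\Cc_K)$,
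\begin{equation}\label{eq:weak}
\la n(T),\psi(T)\ra-\la n(0),\psi(0)\ra=\int_0^T\big\la n,\,D\psi+p_N(\psi\circ\tau-\psi)\big\ra\,dt .
\end{equation}
A steady state is a weak solution that does not depend on time.
\end{definition}

\begin{definition}[Hierarchy solution]\label{def:hier}
Weakly continuous families $n_\infty^{(K)}(t)\in\Pp(\Cc_K)$, $K\geq1$, form a hierarchy solution if they are consistent (each is a marginal of the next) and, for all $K$, $T$, $\psi$ as above,
\begin{equation}\label{eq:hier}
\Big[\la n_\infty^{(K)},\psi\ra\Big]_{t=0}^{t=T}=\int_0^T\Big(\la n_\infty^{(K)},D\psi\ra+\big\la p_Kn_\infty^{(K)}+E_\infty^{(K)},\,\psi\circ\tau-\psi\big\ra\Big)dt .
\end{equation}
The coupling terms are defined, for $K\leq N\leq\infty$, by $E_N^{(K)}=\sum_{i=K+1}^N\big(\varphi_i\,n_N^{(i)}\big)^{(K)}$.
\end{definition}

These notions are equivalent for $N=\infty$. Indeed, by Theorem~\ref{th:kolmogorov}, a consistent family is the family of marginals of a unique $n_\infty(t)\in\Pp(\Cc_\infty)$. Moreover
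\begin{equation}\label{eq:E}
E_N^{(K)}=\big((p_N-p_K)\,n_N\big)^{(K)} ,
\end{equation}
so $p_Kn_\infty^{(K)}+E_\infty^{(K)}=(p_\infty n_\infty)^{(K)}$, and \eqref{eq:hier} is the same identity as \eqref{eq:weak}.

\section{The $N$-times renewal equation, for $N$ finite or infinite}\label{sec:formula}

In this section $1\leq N\leq\infty$, and $p_N$ may be any Borel function with values in $[0,a]$. We define two operators on measures,
\begin{equation}\label{eq:J}
S_t\mu=(s\mapsto s+t)_\#\,\mu,\qquad\quad J\mu=\tau_\#\Big(\frac{p_N}{a}\,\mu\Big)+\Big(1-\frac{p_N}{a}\Big)\mu .
\end{equation}
Both preserve positivity and mass, hence do not increase the norm. For $u$ in the simplex $\Delta_k(t)=\{0<u_1<\dots<u_k<t\}$, we set
\[
Q_{t,u}=S_{t-u_k}\,J\,S_{u_k-u_{k-1}}\,J\cdots J\,S_{u_1}.
\]

\begin{proposition}[Representation formula]\label{prop:formula}
For every $n^0\in\Pp(\Cc_N)$, Equation~\eqref{eq:main} has a unique weak solution with $n(0)=n^0$, namely
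\begin{equation}\label{eq:formula}
n(t)=\sum_{k=0}^\infty a^ke^{-at}\int_{\Delta_k(t)}Q_{t,u}\,n^0\,du ,
\end{equation}
where the term $k=0$ is $e^{-at}S_tn^0$. It is also characterized by
\begin{equation}\label{eq:duhamel}
n(t)=e^{-at}S_tn^0+\int_0^ta\,e^{-a(t-v)}S_{t-v}\,Jn(v)\,dv .
\end{equation}
\end{proposition}

The $k$-th term of \eqref{eq:formula} has mass $e^{-at}(at)^k/k!$. Thus \emph{$n(t)$ is an average of the probability measures $Q_{t,u}n^0$, in which the number $k$ of factors $J$ has the Poisson law with mean $at$.}

\begin{proof}
Since $\la\mu,p_N(\psi\circ\tau-\psi)\ra=a\la J\mu-\mu,\psi\ra$, the weak formulation \eqref{eq:weak} reads
\begin{equation}\label{eq:weak2}
\la n(T),\psi(T)\ra=\la n^0,\psi(0)\ra+\int_0^T\la n,(D-a)\psi\ra\,dt+\int_0^Ta\la Jn,\psi\ra\,dt .
\end{equation}

{\em First step. Uniqueness.} For $f\in C^1_b(\Cc_K)$, choose $\psi(t,s)=e^{-a(T-t)}f([s]_K+T-t)$. Then $(D-a)\psi=0$, and \eqref{eq:weak2} is \eqref{eq:duhamel} at time $T$, tested against $f$. These functions $f$ determine a finite measure on $\Cc_N$, so every weak solution satisfies \eqref{eq:duhamel}. Iterating \eqref{eq:duhamel} produces the first $k$ terms of \eqref{eq:formula} and a remainder of norm at most $\frac{(at)^k}{k!}\sup_{v\leq t}\|n(v)\|$, which tends to $0$.

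{\em Second step. Existence.} Define $n(t)\in\Pp(\Cc_N)$ by \eqref{eq:formula}. Integrating last in $v=u_k$ in the terms $k\geq1$ gives \eqref{eq:duhamel}. Weak continuity follows from \eqref{eq:duhamel} by dominated convergence. For any finite measure $\mu$, integrating the derivative of $t\mapsto e^{-a(t-v)}\psi(t,s+t-v)$ gives
\[
\int_v^Te^{-a(t-v)}\big\la S_{t-v}\mu,(D-a)\psi(t)\big\ra\,dt=e^{-a(T-v)}\la S_{T-v}\mu,\psi(T)\ra-\la\mu,\psi(v)\ra .
\]
Write this identity for $v=0$, $\mu=n^0$, and add its integral over $v\in(0,T)$ for $\mu=aJn(v)$. By Fubini's theorem and \eqref{eq:duhamel}, the result is \eqref{eq:weak2}.
\end{proof}

\section{Well-posedness and the strong limit $N\to+\infty$}\label{sec:main}

We can now prove the main theorem. Given initial data $n_N^0\in\Pp(\Cc_N)$, $1\leq N\leq\infty$, we set
\[
d_N=\big\|n_N^0-n_\infty^{0,(N)}\big\|,\qquad N<\infty .
\]

\begin{theorem}[Well-posedness and strong convergence]\label{th:main}
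Assume \eqref{as:rate}.
\\[2pt]
(i) For each $N\leq\infty$, there is a unique weak solution $n_N$ with initial datum $n_N^0$. The marginals of $n_\infty$ form the unique hierarchy solution with initial data $n_\infty^{0,(K)}$.
\\[2pt]
(ii) For $K\leq N<\infty$ and $t\geq0$,
\begin{align}
\|n_N^{(K)}(t)-n_\infty^{(K)}(t)\|&\leq d_N+2\eps_Nt,\label{eq:err}\\
\|E_N^{(K)}(t)-E_\infty^{(K)}(t)\|&\leq\eps_K(d_N+2\eps_Nt)+\eps_N.\label{eq:errE}
\end{align}
(iii) If $K\leq N\leq\infty$ and $n_N^{0,(K)}$ is a density, then $n_N^{(K)}\in C([0,\infty);L^1(\Cc_K))$. If all the $n_N^0$, $N<\infty$, are densities and $d_N\to0$, then $n_N^{(K)}\to n_\infty^{(K)}$ and $E_N^{(K)}\to E_\infty^{(K)}$ in $C([0,T];L^1(\Cc_K))$, for all $K$ and $T$.
\\[2pt]
(iv) Let $K\leq N\leq\infty$ and let $\overline n_K$ be a steady state of the $K$-times equation with rate $p_K+\eps_K$. If $n_N^{0,(K)}\leq C_K\overline n_K$, then $n_N^{(K)}(t)\leq C_Ke^{\eps_Kt}\,\overline n_K$ for all $t\geq0$.
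\end{theorem}

Theorem 6.5 of \cite{DPQSZ} is (i) together with \eqref{eq:err} for $d_N=0$. Theorem 4.1 of \cite{DPQSZ}, with its error estimate, is the case of densities with $d_N\to0$; in that case the hypothesis of (iv) passes from finite $N$ to $N=\infty$.

\begin{proof}
Part (i) is Proposition~\ref{prop:formula} and the equivalence of Definitions~\ref{def:weak} and~\ref{def:hier}. Below, we write $J_N$ for the operator $J$ on $\Cc_N$, and we use that $S_t$ commutes with taking marginals.

{\em First step. Truncation error.} For $\mu\in\Pp(\Cc_\infty)$ and $\nu\in\Pp(\Cc_N)$, the definition \eqref{eq:J} gives
\[
(J_\infty\mu)^{(N)}-J_N\nu=J_N\big(\mu^{(N)}-\nu\big)+\frac{\tau_\#\rho-\rho}{a},\qquad \rho=\big((p_\infty-p_N)\mu\big)^{(N)},\quad\|\rho\|\leq\eps_N .
\]
So, when we compare the products $Q_{t,u}$ for $n_\infty$ and $n_N$, each factor $J$ increases the distance between the $N$-marginals by at most $2\eps_N/a$, and the factors $S$ do not increase it. There are on average $at$ factors $J$, which proves \eqref{eq:err}. Then \eqref{eq:errE} follows because, by \eqref{eq:E},
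\[
E_\infty^{(K)}-E_N^{(K)}=\big((p_N-p_K)(n_\infty^{(N)}-n_N)\big)^{(K)}+\big((p_\infty-p_N)\,n_\infty\big)^{(K)} .
\]

{\em Second step. Densities.} For $\mu\geq0$ we have $J_N\mu\leq\tau_\#\mu+\mu$. Hence $Q_{t,u}n_N^0$ is at most the sum, over the subsets $\{i_1<\dots<i_j\}$ of $\{1,\dots,k\}$, of the images of $n_N^0$ by
\[
s\mapsto(t-u_{i_j},\dots,t-u_{i_1},s_1+t,s_2+t,\dots).
\]
The first $K$ coordinates form an affine function of $(u,[s]_K)$ which is onto $\R^K$, so the preimage of a Lebesgue null set is null. By \eqref{eq:formula}, $n_N^{(K)}(t)$ is therefore a density if $n_N^{0,(K)}$ is.

Next, \eqref{eq:duhamel} gives $n_N(t+h)\geq e^{-ah}S_hn_N(t)$ for $h\geq0$. The probability measures $n_N(t+h)$ and $S_hn_N(t)$ are thus at distance at most $2(1-e^{-ah})\leq2ah$. Extend the densities by zero to $\R^K$, where the translations $S_h$, $h\in\R$, are isometries of $L^1$. For all $t,t'\geq0$ we obtain
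\[
\big\|n_N^{(K)}(t')-S_{t'-t}\,n_N^{(K)}(t)\big\|\leq2a|t'-t| ,
\]
and $n_N^{(K)}$ is continuous because translations are continuous in $L^1(\R^K)$. For finite $N$, \eqref{eq:E} shows that $E_N^{(K)}$ is continuous in $L^1$ when $n_N$ is. The convergences in (iii) now follow from (ii).

{\em Third step. Pointwise bound.} Let $\overline J$ and $\overline Q_{t,u}$ be the operators on $\Cc_K$ built with the rate $p_K+\eps_K$ and the constant $\overline a=a+\eps_K$. For $\mu\geq0$ on $\Cc_N$, \eqref{eq:eps} gives
\[
a\,(J_N\mu)^{(K)}\leq\tau_\#\big((p_K+\eps_K)\mu^{(K)}\big)+(a-p_K)\mu^{(K)}=\overline a\,\overline J\mu^{(K)} .
\]
Applying this $k$ times, we find
\[
a^ke^{-at}\big(Q_{t,u}n_N^0\big)^{(K)}\leq C_Ke^{\eps_Kt}\;\overline a^{\,k}e^{-\overline at}\,\overline Q_{t,u}\overline n_K .
\]
Integrate in $u$ and sum over $k$. Formula \eqref{eq:formula}, for $n_N$ on the left and for the constant solution $\overline n_K$ on the right, gives (iv).
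\end{proof}

\section{Long time behaviour by coupling}\label{sec:long}

This section is not needed for Theorem~\ref{th:main}. It shows that the long time estimates also reduce to an inequality for a single jump. Note that, by \eqref{eq:duhamel}, $n(h+\cdot)$ is a solution whenever $n$ is one and $h\geq0$.

\subsection{A coupling estimate}

For a bounded Borel cost $W\geq0$ on $\Cc_N\times\Cc_M$, let $\Tt_W(\mu,\nu)$ be the infimum of $\la\omega,W\ra$ over the couplings $\omega$ of $\mu$ and $\nu$.

\begin{lemma}[Decay of a transport cost]\label{lem:coupling}
Let $N,M\leq\infty$. Assume \eqref{as:rate} and $p_N,p_M\geq a_->0$. Let $0\leq W\leq\overline W$ satisfy $W(s+t,s'+t)=W(s,s')$ and $W^\tau(s,s'):=W(\tau s,\tau s')\leq W(s,s')$. Suppose that, for some $0<\gamma\leq a$ and $b\geq0$, at every point $(s,s')$,
\begin{equation}\label{eq:drift}
a_-(W^\tau-W)+|p_N(s)-p_M(s')|\,(\overline W-W)\leq b-\gamma W .
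\end{equation}
Then any solutions $n$ and $m$ of the $N$-times and $M$-times equations satisfy
\[
\Tt_W\big(n(t),m(t)\big)\leq e^{-\gamma t}\,\Tt_W\big(n(0),m(0)\big)+b/\gamma .
\]
\end{lemma}

\begin{proof}
Write $p=p_N(s)$ and $p'=p_M(s')$. On $\Cc_N\times\Cc_M$, let $S_t$ translate both components, and let $J$ be the Markov operator which moves $(s,s')$ to
\[
(\tau s,\tau s'),\quad(\tau s,s'),\quad(s,\tau s')\qquad\text{with probabilities}\qquad\frac{p\wedge p'}{a},\quad\frac{(p-p')_+}{a},\quad\frac{(p'-p)_+}{a},
\]
and otherwise leaves it in place. It acts on the two marginals as $J_N$ and $J_M$. So the series \eqref{eq:formula}, applied to a coupling $\omega^0$ of the initial data, defines a coupling of $n(t)$ and $m(t)$. The factors $S$ preserve the cost, and \eqref{eq:drift} gives $\la J\omega,W\ra\leq(1-\gamma/a)\la\omega,W\ra+b/a$ for every probability measure $\omega$. Hence
\[
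\la Q_{t,u}\omega^0,W\ra\leq(1-\gamma/a)^k\la\omega^0,W\ra+b/\gamma .
\]
The Poisson average of $(1-\gamma/a)^k$ is $e^{-\gamma t}$, and it remains to take the infimum over $\omega^0$.
\end{proof}

\subsection{Uniform-in-time limit as $N\to\infty$}

We first use a cost which controls the total variation of a marginal.

\begin{theorem}[Uniform-in-time limit and steady states]\label{th:uniform}
Assume \eqref{as:rate}, $p_1\geq a_->0$ and $\sum_k\eps_k<\infty$. Set $\Lambda=a_-^{-1}\exp\big(a_-^{-1}\sum_{k\geq1}\eps_k\big)$.
\\[2pt]
(i) For each $N\leq\infty$ there is a unique steady state $n_N^*$. For $K\leq N$, its marginal $n_N^{*,(K)}$ is a density, and every solution satisfies $\|n_N^{(K)}(t)-n_N^{*,(K)}\|\to0$ as $t\to\infty$.
\\[2pt]
(ii) We have $N\eps_N\to0$ and, for finite $N$,
\[
\sup_{t\geq0}\|n_N(t)-n_\infty^{(N)}(t)\|\leq d_N+8\Lambda N\eps_N,\qquad\quad\|n_N^*-n_\infty^{*,(N)}\|\leq8\Lambda N\eps_N .
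\]
\end{theorem}

This contains \cite[Theorem 5.1]{DPQSZ}, which assumes $\eps_N=o\big(N^{-1}(a_-/a)^N\big)$. That condition implies summability, since either $a_-<a$ or $\eps_1=0$.

\begin{proof}
{\em First step. The cost.} Let $K\leq N\leq M\leq\infty$. Let $\ell(s,s')$ be the largest $k\in\{0,\dots,K\}$ such that $s$ and $s'$ have the same first $k$ coordinates. It is invariant under translations, and
\[
\ell(\tau s,\tau s')=\min(\ell+1,K),\qquad\quad|p_N(s)-p_M(s')|\leq\eps_{\ell,M}\leq\eps_\ell ,
\]
because both rates lie in $[p_\ell(s),p_\ell(s)+\eps_{\ell,M}]$. Define an increasing sequence by $h_0=0$ and $a_-(h_{k+1}-h_k)=1+\eps_kh_k$. Then $h_k=a_-^{-1}\sum_{j=1}^k\prod_{i=j}^{k-1}(1+\eps_i/a_-)\leq\Lambda k$. With $H=\Lambda K$, we set
\[
W=(2H-h_\ell)\,\mathbf 1_{\{\ell<K\}},\qquad\quad\overline W=2H .
\]
Clearly $W^\tau\leq W$. If $\ell<K$, the left-hand side of \eqref{eq:drift} is at most $-a_-(h_{\ell+1}-h_\ell)+\eps_\ell h_\ell=-1$. If $\ell=K$, it is at most $2H\eps_{K,M}$. Lemma~\ref{lem:coupling} thus applies with $\gamma=1/(2H)\leq a$ and $b=2H\eps_{K,M}$. Every coupling $\omega$ of $\mu$ and $\nu$ satisfies $\|\mu^{(K)}-\nu^{(K)}\|\leq2\,\omega(\ell<K)\leq\frac2H\la\omega,W\ra$. Therefore, for solutions $n$ and $m$ of the $N$-times and $M$-times equations,
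\begin{equation}\label{eq:key}
\|n^{(K)}(t)-m^{(K)}(t)\|\leq4\,\theta\,e^{-t/(2\Lambda K)}+8\Lambda K\eps_{K,M},\qquad\theta=\frac{\Tt_W(n(0),m(0))}{2H}\leq1 .
\end{equation}

{\em Second step. Steady states.} The sequence $\eps_K$ is nonincreasing and summable, so $K\eps_K\to0$. Take $M=N$ in \eqref{eq:key}, with $K=N$ if $N$ is finite and $K$ arbitrarily large otherwise. It follows that each marginal of $n(t)-m(t)$ tends to $0$ in norm, uniformly over all pairs of solutions. The choice $m=n(h+\cdot)$ shows that $n^{(K)}(t)$ is Cauchy as $t\to\infty$. The limits are consistent and do not depend on $n$, so they define one measure $n_N^*$. They are densities by Theorem~\ref{th:main}(iii), since we may start from a datum whose marginals are densities.

Now write \eqref{eq:weak} for $n(h+\cdot)$ and let $h\to\infty$. We can pass to the limit because $p_N$ is a uniform limit of bounded functions of finitely many variables. Thus $n_N^*$ is a steady state. It is the only one, as it attracts all solutions.

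{\em Third step. Uniform bounds.} Take $K=N<\infty$ and $M=\infty$ in \eqref{eq:key}. For the two steady states, let $t\to\infty$. For $m=n_\infty$ and the solution $n$ issued from $n_\infty^{0,(N)}$, the coupling $s=[s']_N$ gives $\theta=0$. Finally $\|n(t)-n_N(t)\|\leq d_N$ by \eqref{eq:formula}, and (ii) follows.
\end{proof}

\subsection{Exponential convergence in Monge-Kantorovich distance}

For $\beta,r>0$ and $N\leq\infty$, consider the distance on $\Cc_N$ introduced in \cite{DPQSZ},
\begin{equation}\label{eq:V}
V(s,s')=\sum_{i=1}^N\frac{|s_i-s_i'|\wedge r}{(1+\beta)^i}\leq\frac r\beta .
\end{equation}
The next statement contains \cite[Theorems 7.1 and 7.3]{DPQSZ}. The computation of the rate is theirs. What Lemma~\ref{lem:coupling} removes is the need to solve a coupled equation, to let $N\to\infty$ in it, and to regularize $V$.

\begin{theorem}[Exponential contraction]\label{th:MK}
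Let $N\leq\infty$. Assume \eqref{as:rate}, $p_N\geq a_->0$ and, for some $\delta\geq0$,
\[
|p_N(s)-p_N(s')|\leq\delta\,V(s,s'),\qquad\quad\gamma:=\frac{\beta a_-}{1+\beta}-\frac{r\delta}{\beta}>0 .
\]
Then any two solutions satisfy $\Tt_V(n(t),m(t))\leq e^{-\gamma t}\,\Tt_V(n(0),m(0))$, and all solutions converge at this rate to a unique steady state.
\end{theorem}

\begin{proof}
The cost $V$ is invariant under translations and $V^\tau\leq V/(1+\beta)$. So \eqref{eq:drift} holds with $W=V$, $\overline W=r/\beta$ and $b=0$, which gives the contraction. The metric space $(\Cc_N,V)$ is bounded, complete and separable, and its topology is the product topology. By Theorem~\ref{th:complete} and Banach's theorem, the map $n(0)\mapsto n(1)$ has a unique fixed point. It commutes with every map $n(0)\mapsto n(t)$, so this point is a steady state.
\end{proof}

\section{Conclusion and discussions}

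For existence and uniqueness, the number of variables is irrelevant: Proposition~\ref{prop:formula} holds for every bounded nonnegative Borel rate on $\Cc_\infty$. The additive structure \eqref{as:rate} is needed only to write the hierarchy and to compare different values of $N$.

On the other hand, the method relies on the upper bound $a$, and it does not cover unbounded rates such as those of linear Hawkes processes. We have also not addressed the long time behaviour under \eqref{as:rate} and $p_1\geq a_->0$ alone, where \cite{DPQSZ} obtains the existence of a steady state by tightness.

\appendix

\section{Two classical theorems}

\begin{theorem}[Kolmogorov extension, see \cite{Durrett}]\label{th:kolmogorov}
If $\mu_K\in\Pp(\R^K)$ and $\mu_{K+1}^{(K)}=\mu_K$ for all $K\geq1$, then exactly one Borel probability measure $\mu$ on $\R^{\mathbb N}$ satisfies $\mu^{(K)}=\mu_K$ for all $K$.
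\end{theorem}

If each $\mu_K$ is carried by $\Cc_K$, then $\mu$ is carried by $\Cc_\infty=\bigcap_K\{[s]_K\in\Cc_K\}$. The second theorem is used only for the existence of the steady state in Theorem~\ref{th:MK}.

\begin{theorem}[Completeness, {\cite[Theorem 6.18]{Villani}}]\label{th:complete}
If $(\mathcal X,V)$ is a bounded, complete and separable metric space, then $(\Pp(\mathcal X),\Tt_V)$ is a complete metric space.
\end{theorem}

\end{document}
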